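# Exact lifespan asymptotics for the critical weakly coupled system of damped wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the asymptotics of $\log T_\varepsilon$, with explicit constants, for the lifespan $T_\varepsilon$ of small solutions of $u_{tt}+u_t-\Delta u=|v|^p$, $v_{tt}+v_t-\Delta v=|u|^q$. The results hold on the whole critical curve and in every dimension. For $p\ne q$ and positive masses, $\log T_\varepsilon$ has order $\varepsilon^{-(pq-1)}$, and we find the first two terms of its expansion. This improves the lower bound of Chen and Dao and disproves their upper bound, both of which have the exponent $pq-1-2/n$. We also treat zero and negative masses, the case $p=q$, and the reaction–diffusion system.

## 1. Introduction

Let $L=\partial_t^2+\partial_t-\Delta$ on $\mathbb R^n$, $n\ge1$. We study
$$
Lu=|v|^p,\qquad Lv=|u|^q,\qquad (u,u_t,v,v_t)|_{t=0}=\varepsilon(u_0,u_1,v_0,v_1), \tag{1.1}
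$$
with fixed real data in $C_c^\infty(\mathbb R^n)$ and exponents on the critical curve:
$$
1<p\le q,\qquad \frac{q+1}{pq-1}=\frac n2. \tag{1.2}
$$
Put $m_u=\int(u_0+u_1)$ and $m_v=\int(v_0+v_1)$. Let $u^L,v^L$ solve the homogeneous linear equation with data $(u_0,u_1)$ and $(v_0,v_1)$. Let $D(t)$ be the Fourier multiplier with symbol
$$
\widehat D(t,\xi)=e^{-t/2}\,\frac{\sinh(t\omega)}{\omega},\qquad \omega=\sqrt{1/4-|\xi|^2}.
$$
As in [CD], a *mild solution* is a pair in $C([0,T);H^1)^2$ satisfying Duhamel's formula. Proposition 3.1 shows that there is a unique maximal one for all exponents (1.2). We write $T_\varepsilon$ for its lifespan.

### Previous results

The critical curve was identified by Sun and Wang [SW] for $n=1,3$, and by Nishihara and Wakasugi [NW] in all dimensions. For the scalar equation $Lu=|u|^{1+2/n}$ with positive mass, $\log T_\varepsilon\asymp\varepsilon^{-2/n}$; see [LZ, IO, LaZ, IS].

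For the system with $m_u,m_v>0$, Chen and Dao [CD] state
$$
\log T_\varepsilon\asymp\varepsilon^{-(p-1)}\quad(p=q),\qquad\qquad \log T_\varepsilon\asymp\varepsilon^{-(pq-1-2/n)}\quad(p<q). \tag{1.3}
$$
In the arXiv version, to which we refer throughout, the lower bound is proved for $n\le2$ and $p,q\ge2$. The upper bound is stated for $q(n-2)\le n$, and (1.3) is conjectured for all $n$. Formula (1.3) is the best statement I know of in the literature, and it reappears in the recent paper [TDC].

For nonnegative solutions of the parabolic system, Fujishima and Ishige [FI] found the optimal singularities of admissible initial data; see also [FIK]. When $p<q$, their conditions contain the logarithmic exponent $1/(pq-1)$, which corresponds under scaling to the order found below. For the scalar critical heat equation with zero mass, Torebek [T] proved $\log T_\varepsilon\asymp\varepsilon^{-p(p-1)}$.

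### New results

Let $G(t,x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, and put
$$
\theta=pq,\qquad \gamma=\frac{q-p}{pq-1}\in[0,1),\qquad \kappa=(4\pi)^{-n(p-1)/2}p^{-n/2}.
$$
By (1.2),
$$
\tfrac n2(p-1)=1-\gamma,\qquad \tfrac n2(q-1)=1+q\gamma,\qquad G(t)^p=\kappa t^{\gamma-1}G(t/p). \tag{1.4}
$$
For $p<q$ define
$$
K=\kappa^q\int_{\mathbb R^n}\Big(\int_0^1s^{\gamma-1}G(1-s+s/p,x)\,ds\Big)^q dx\in(0,\infty),
$$
and
$$
\mu=\int_0^\infty\!\!\int|u^L|^q,\qquad \mu'=\int_0^\infty\!\!\int|w|^q,
$$
where $w$ solves $Lw=|v^L|^p$ with zero data. These integrals are finite whenever they are used (Lemma 5.1). All limits in $\varepsilon$ are taken as $\varepsilon\downarrow0$.

**Theorem 1.** *Assume (1.2) with $p<q$.*

(i) *If $m_v>0$, then*
$$
\log T_\varepsilon=\frac{\varepsilon^{-(pq-1)}}{(pq-1)K\,m_v^{pq-1}}-\frac{\mu+o(1)}{K\,m_v^{pq}}\,\varepsilon^{-q(p-1)}.
$$

(ii) *If $m_v=0$ and $(u_0,u_1)\ne0$, then $\varepsilon^{q(\theta-1)}\log T_\varepsilon\to\big((\theta-1)K\mu^{\theta-1}\big)^{-1}$.*

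(iii) *If $m_v=0$, $(u_0,u_1)=0$ and $(v_0,v_1)\neq0$, then $\varepsilon^{\theta(\theta-1)}\log T_\varepsilon\to\big((\theta-1)K(\mu')^{\theta-1}\big)^{-1}$.*

(iv) *If $m_v<0$, then $T_\varepsilon=\infty$ for small $\varepsilon$, and*
$$
\big\|((\theta-1)K\log t)^{1/(\theta-1)}v(t)+G(t)\big\|_{L^1}\to0\qquad(t\to\infty).
$$

These four cases cover all nonzero data. No sign condition is imposed on $m_u$.

For $p=q$, let $S(y^0)\in(0,\infty]$ be the forward existence time of
$$
y'=F(y):=\kappa\,(|y_2|^p,|y_1|^p),\qquad y(0)=y^0\in\mathbb R^2. \tag{1.5}
$$

**Theorem 2.** *Let $p=q=1+2/n$. Then $S(y^0)<\infty$ unless $y_1^0=y_2^0\le0$, and the following hold.*

(i) *$\varepsilon^{p-1}\log T_\varepsilon\to S(m_u,m_v)$.*

(ii) *If $m_u=m_v=0$, then $\varepsilon^{p(p-1)}\log T_\varepsilon\to S\big(\iint|v^L|^p,\iint|u^L|^p\big)$.*

Taking $u=v$ gives the exact constant for the scalar critical equation with mass $m>0$:
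$$
\varepsilon^{2/n}\log T_\varepsilon\to2\pi n\,(1+2/n)^{n/2}\,m^{-2/n}.
$$

**Theorem 3.** *Let $T^{\rm w}_\varepsilon$ be the supremum of the existence times of weak solutions, as defined in Section 4. If $p<q$ and $m_v>0$, then $\log T_\varepsilon^{\rm w}\asymp\varepsilon^{-(pq-1)}$. If $p=q$ and $m_u+m_v>0$, then $\log T^{\rm w}_\varepsilon\asymp\varepsilon^{-(p-1)}$.*

**Theorem 4.** *Theorems 1–3 also hold for $L=\partial_t-\Delta$. In this case $u_1,v_1$ are omitted and $T_\varepsilon$ is the lifespan of the bounded mild solution.*

Two questions are left open. For $p=q$ and $m_u=m_v<0$, we obtain only $\varepsilon^{p-1}\log T_\varepsilon\to\infty$. For arbitrary weak solutions we obtain the sharp order but not the constant.

### Relation to Chen and Dao

For $p=q$, Theorem 2 proves their conjecture and identifies the constant. For $p<q$, their lower bound is true but not sharp, and **their upper bound [CD, Theorem 2.1] is false**. For example, if $n=1$ and $(p,q)=(5/2,6)$, the correct exponent is $14$, not $12$.

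The error is the inequality $Y_q(R)\le\frac{\log2}{4}y_q(R)$, and its analogue for $Y_p$, in [CD, Section 3.2]. Its derivation treats the cutoff $\eta^*$ as nonincreasing, although $\eta^*=0$ on $[0,1/2)$ and $\eta^*(1/2)=1$. Remark 3.2 below gives a short proof that the claimed bound fails.

### Method

For $p<q$ we show that $v\approx BG$ and $u\approx|B|^pW$, where $B$ is a slowly varying mass and
$$
W(t)=\int_0^te^{(t-s)\Delta}G(s)^p\,ds=\kappa\int_0^ts^{\gamma-1}G(t-s+s/p)\,ds.
$$
By scaling and (1.4), $\int W(t)^q\,dx=K/t$. This leads to $dB/d\log t\approx K|B|^{pq}$.

Reduction to a mass equation in logarithmic time is classical for scalar equations with critical absorption [BKL, HKN]. The splitting of $D(t)$ into a heat part and a damped part follows the idea of [Ni, Na]. Section 4 is a variant of the test function method of [IS, CD]. To reach all dimensions we use weighted norms of Wiener amalgam type, with different local exponents for $u$ and $v$. No result from these papers is needed in the proofs.

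**Conventions.** From now on we translate time so that the data are given at $t=1$. The functions $G$ and $W$ are not translated. We write $T=T_\varepsilon+1$ and
$$
\mathcal D[f](t)=\int_1^tD(t-s)f(s)\,ds.
$$
The system becomes
$$
u=\varepsilon u^L+\mathcal D[|v|^p],\qquad v=\varepsilon v^L+\mathcal D[|u|^q]. \tag{1.6}
$$
Implicit constants are independent of $\varepsilon$ and of time.

## 2. Linear estimates

Let $\Omega_x$ be the unit ball centred at $x$. For $t\ge1$ and $1\le a\le\infty$, set
$$
P_t(x)=t^{-n/2}\Big(1+\frac{|x|}{\sqrt t}\Big)^{-n-2},\qquad [f]_a(x)=\|f\|_{L^a(\Omega_x)},\qquad \|f\|_{a,t}=\sup_x\frac{[f]_a(x)}{P_t(x)}.
$$
The weight $P_t$ changes by a bounded factor on unit balls, and $P_t\asymp P_{t'}$ if $t\asymp t'$. Fubini's theorem, Hölder's inequality and $P_t\le t^{-n/2}$ give
$$
\|f\|_{L^a}+\int\Big(1+\frac{|x|}{\sqrt t}\Big)|f|\,dx\lesssim\|f\|_{a,t}, \tag{2.1}
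$$
$$
\big\||f|^k-|g|^k\big\|_{b/k,t}\le k\,t^{-\frac n2(k-1)}\big(\|f\|_{b,t}+\|g\|_{b,t}\big)^{k-1}\|f-g\|_{b,t}\quad(1<k\le b), \tag{2.2}
$$
$$
[g*f]_b\lesssim P_h*[f]_a\qquad\text{if }|g|\lesssim P_h,\ h\ge1. \tag{2.3}
$$
We also have
$$
P_h*P_s\lesssim P_{h+s}\qquad(h,s\ge1). \tag{2.4}
$$
For $|x|^2\le h+s$ this follows from Young's inequality. For $|x|^2>h+s$, one of $|y|$, $|x-y|$ is at least $|x|/2$ in the convolution integral, and we use $P_s(y)\le s|y|^{-n-2}$ and $\|P_s\|_{L^1}\lesssim1$.

Call $(a,b)$ *admissible* if $1<a\le2\le b<\infty$ and $1/a-1/b\le1/n$.

**Lemma 2.1.** *For admissible $(a,b)$,*
$$
[D(h)f]_b\lesssim P_1*[f]_a\quad(0\le h\le1),\qquad [(D(h)-e^{h\Delta})f]_b\lesssim h^{-1}P_h*[f]_a\quad(h\ge1).
$$

*Proof.* Say that a symbol $m$ has *size* $\Lambda$ if $|\partial^jm(\xi)|\le\Lambda\langle\xi\rangle^{-1}$ for all $|j|\le n+2$. We first show that its multiplier satisfies
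$$
[\mathrm{Op}(m)f]_b\lesssim\Lambda\,P_1*[f]_a. \tag{2.5}
$$
We have the Sobolev embeddings $L^a\subset H^{-n(1/a-1/2)}$ and $H^{n(1/2-1/b)}\subset L^b$. Hence each $\mathrm{Op}(\partial^jm)$ maps $L^a$ to $L^b$ with norm $\lesssim\Lambda$. By Leibniz' rule, $x^j\mathrm{Op}(m)f$ is a linear combination of the functions $\mathrm{Op}(\partial^{i}m)(x^{j-i}f)$, $i\le j$. So for $f$ supported in $\Omega_0$,
$$
\|\langle x\rangle^{n+2}\mathrm{Op}(m)f\|_{L^b}\lesssim\Lambda\|f\|_{L^a}.
$$
Translating this estimate and using $f=|\Omega_0|^{-1}\int f\mathbf 1_{\Omega_y}\,dy$ gives (2.5).

For $|\xi|\ge1$ we have $\widehat D=e^{-h/2}\sin(h|\omega|)/|\omega|$, and so
$$
|\partial^j\widehat D|\lesssim(1+h)^{|j|}e^{-h/2}|\xi|^{-1}.
$$
Also $\widehat D$ is an entire function of $\omega^2$, bounded by $he^{-h/2+h|\operatorname{Re}\omega|}$. Cauchy's estimates therefore give $|\partial^j\widehat D|\lesssim e^{-ch}$ for $1/8\le|\xi|\le1$, and $|\partial^j\widehat D|\lesssim1$ for $|\xi|\le1$, $h\le1$. With (2.5), this proves the first assertion.

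Now let $h\ge1$. Take $\chi\in C_c^\infty(\{|\xi|<1/4\})$ equal to $1$ for $|\xi|\le1/8$. Up to a symbol of size $O(e^{-ch})$, the difference $\widehat D-e^{-h|\xi|^2}$ equals
$$
m_h=\chi\cdot\Big(\frac{e^{-h(1/2-\omega)}}{2\omega}-e^{-h|\xi|^2}\Big).
$$
The error is covered by (2.5), because $e^{-ch}P_1\lesssim h^{-1}P_h$.

For $|\xi|\le1/4$ write $1/2-\omega=|\xi|^2+|\xi|^4g_0(\xi)$ and $1/(2\omega)=1+|\xi|^2g_1(\xi)$, with $g_0,g_1$ smooth and $g_0\ge0$. Put $\xi=\zeta/\sqrt h$ and $Q=h^{-1}|\zeta|^4g_0(\xi)\ge0$. Then
$$
h\,m_h(\xi)=\chi(\xi)e^{-|\zeta|^2}\Big(|\zeta|^2g_1(\xi)e^{-Q}-|\zeta|^4g_0(\xi)\int_0^1e^{-\lambda Q}d\lambda\Big).
$$
As a function of $\zeta$, this is bounded in the Schwartz class uniformly in $h\ge1$. So the kernel of $m_h$ is $O(h^{-1}P_h)$, and (2.3) finishes the proof. ∎

**Lemma 2.2.** *For admissible $(a,b)$ and $1\le s\le t$,*
$$
\|D(t-s)f\|_{b,t}\lesssim\|f\|_{a,s}, \tag{2.6}
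$$
$$
\|(D(t-s)-e^{(t-s)\Delta})f\|_{b,t}\lesssim(t-s)^{-1}\|f\|_{a,s}\qquad(t-s\ge1), \tag{2.7}
$$
$$
\Big\|D(t-s)f-\Big(\int f\Big)G(t)\Big\|_{b,t}\lesssim(s/t)^{1/2}\|f\|_{a,s}. \tag{2.8}
$$

*Proof.* The first two estimates follow from Lemma 2.1, (2.3), (2.4) and $G(h)\lesssim P_h$. For $t\le2s$, (2.8) follows from (2.6) and (2.1).

Let $t>2s$ and $h=t-s$, so that $h\ge1$ and $h\asymp t$. We have $|G(h)-G(t)|\lesssim(s/t)P_t$. By this and (2.7), it suffices to estimate
$$
\int\big(G(h,x-y)-G(h,x)\big)f(y)\,dy.
$$
For $|y|\le\sqrt t$ the bracket is $O(|y|t^{-1/2}P_t(x))$, and (2.1) gives the required bound.

For the remaining part put $f_1=f\mathbf 1_{|y|>\sqrt t}$. The function $[f_1]_a$ vanishes unless $|x|\ge\sqrt t-1\gtrsim\sqrt t$, and there $P_s\lesssim(s/t)P_t$. Thus $\|f_1\|_{a,t}\lesssim(s/t)\|f\|_{a,s}$. By (2.1), (2.3) and (2.4), both $e^{h\Delta}f_1$ and $(\int f_1)G(h)$ have $\|\cdot\|_{b,t}$ norm $\lesssim\|f_1\|_{a,t}$. ∎

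### Choice of exponents

We measure $v$ locally in $L^{2p}$ and $u$ locally in $L^r$, where
$$
\frac1r=\max\Big\{\frac1{2q},\ \frac12-\frac1n\Big\}.
$$

**Lemma 2.3.** *The pairs $(2,r)$, $(2,2p)$ and $(r/q,2p)$ are admissible. If $p=q$, then $r=2p$.*

*Proof.* The first pair is admissible by definition. Since $p-1\le2/n$, we have $\frac12-\frac1{2p}\le\frac1n$. This handles the second pair, the last assertion, and the third pair when $r=2q$.

Otherwise $n\ge3$, $r=2n/(n-2)$ and $r/q<2$. By (1.2), $q=\frac{n+2}{np-2}<\frac{n+2}{n-2}<r$. The remaining condition $\frac qr-\frac1{2p}\le\frac1n$ reads $n(pq-1)\le2p(q+1)$. It holds because $n(pq-1)=2(q+1)$. ∎

**Lemma 2.4.** *For $t\ge1$,*
$$
\|u^L(t)-m_uG(t)\|_{r,t}+\|v^L(t)-m_vG(t)\|_{2p,t}\lesssim t^{-1/2}. \tag{2.9}
$$
*If $\gamma>0$, then also*
$$
\|W(t)\|_{r,t}\lesssim t^\gamma,\qquad \|\mathcal D[G^p](t)-W(t)\|_{r,t}\lesssim1. \tag{2.10}
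$$

*Proof.* Comparing equations and initial values gives
$$
u^L(t)=e^{1-t}u_0+D(t-1)(u_0+u_1)+\int_1^te^{1-s}D(t-s)\Delta u_0\,ds.
$$
Apply (2.8), using $\int\Delta u_0=0$ and $\|f\|_{a,s}\lesssim s^{n/2}$ for fixed $f\in C_c^\infty$. The same argument applies to $v^L$. This proves (2.9).

By (1.4), $\|e^{(t-s)\Delta}G(s)^p\|_{r,t}\lesssim s^{\gamma-1}$ for $0<s\le t$. This bounds $W$, and shows that $0<s<1$ contributes $O(1)$ to it. By (2.6) and (2.7), the rest of the difference in (2.10) is
$$
\lesssim\int_1^t(1+t-s)^{-1}s^{\gamma-1}ds\lesssim1,
$$
because $\gamma<1$. ∎

## 3. Local theory and basic inequalities

**Proposition 3.1.** *There is a unique maximal mild solution, and $u,v\in C([1,T);H^1)\cap C^1([1,T);L^2)$. The quantity $\|u(t)\|_{r,t}+\|v(t)\|_{2p,t}$ is locally bounded on $[1,T)$. It is unbounded if $T<\infty$.*

*Proof.* The maps $v\mapsto|v|^p$ from $L^{2p}$ to $L^2$ and $u\mapsto|u|^q$ from $L^r$ to $L^{r/q}$ are Lipschitz on bounded sets. By Lemma 2.3 and Sobolev embedding, $D(h)$ maps $L^2\to L^r$ and $L^{r/q}\to L^{2p}$. It is strongly continuous and locally bounded in $h$.

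The contraction principle therefore gives a unique maximal solution of (1.6) in $C([1,T);L^r\times L^{2p})$. Its norm in $L^r\times L^{2p}$ is unbounded if $T<\infty$, and by (2.1) so is the weighted quantity.

Fix $T'<T$. In the rest of this proof, constants may depend on the solution on $[1,T']$.

*Weighted bounds.* Write $|v|^p=V_1v$ and $|u|^q=V_2u$, with $|V_1|=|v|^{p-1}$ and $|V_2|=|u|^{q-1}$. Regard (1.6) as a linear Volterra system with these potentials. Hölder's inequality gives
$$
\|V_1g\|_{2,s}\le C\|g\|_{2p,s},\qquad \|V_2g\|_{r/q,s}\le C\|g\|_{r,s},
$$
and the same bounds hold for the Lebesgue norms. So the Neumann series converges to $(u,v)$. By (2.6), its $k$th term is $O(C^k/k!)$ in the weighted norms, which are therefore bounded on $[1,T']$.

*Regularity.* Gronwall's inequality, applied to the solution and a translate of it, gives
$$
\|u(t,\cdot+y)-u(t)\|_{L^r}+\|v(t,\cdot+y)-v(t)\|_{L^{2p}}\le C|y|.
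$$
So $u$ is bounded in $W^{1,r}$, and $|u|^q$ is bounded in $W^{1,r/q}$. The latter space embeds in $L^2$ by Lemma 2.3. Both sources are thus in $L^\infty(1,T';L^2)$, and Duhamel's formula gives the stated regularity.

Finally $H^1\subset L^r\cap L^{2p}$, so every mild solution is a restriction of this one. ∎

From now on $\tau=\log t$, $\sigma=\log s$, and a dot denotes $d/d\tau$. Define
$$
X(\tau)=t^{-\gamma}\|u(t)\|_{r,t},\qquad Y(\tau)=\|v(t)\|_{2p,t},\qquad B(\tau)=\varepsilon m_v+\int_1^t\!\!\int|u|^q,
$$
$$
\bar X(\tau)=\varepsilon e^{-\gamma\tau}+\int_0^\tau e^{-\gamma(\tau-\sigma)}Y^p\,d\sigma,\qquad Z(\tau)=\varepsilon e^{-\tau/2}+\int_0^\tau e^{-(\tau-\sigma)/2}X^q\,d\sigma.
$$
The functions $X,Y$ are lower semicontinuous and locally bounded. Hence $B,\bar X,Z$ are locally Lipschitz, and differential inequalities are understood almost everywhere.

By (2.2) and (1.4),
$$
\||v(s)|^p\|_{2,s}\lesssim s^{\gamma-1}Y(\sigma)^p,\qquad \||u(s)|^q\|_{r/q,s}\lesssim s^{-1}X(\sigma)^q. \tag{3.1}
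$$
Insert these bounds in (1.6), and use (2.1), (2.6), (2.8) and (2.9). We obtain
$$
X\lesssim\bar X,\qquad \|v(t)-B(\tau)G(t)\|_{2p,t}\lesssim Z,\qquad Y\lesssim|B|+Z,\qquad 0\le\dot B\lesssim X^q. \tag{3.2}
$$

**Remark 3.2.** These inequalities already contradict (1.3) for $p<q$. Let $Y_*(\tau)=\sup_{[0,\tau]}Y$. Since $\gamma>0$, we have $X\lesssim\varepsilon e^{-\gamma\tau}+Y_*^p$, and hence
$$
Y_*(\tau)\lesssim\varepsilon+\int_0^\tau X^q\,d\sigma\lesssim\varepsilon+\int_0^\tau Y_*^{pq}\,d\sigma.
$$
Therefore $\log T\gtrsim\varepsilon^{-(pq-1)}$.

## 4. A blow-up criterion

A *weak solution* on $[1,T)$ is a pair $(u,v)\in L^q_{\rm loc}\times L^p_{\rm loc}$ such that, for all $\psi\in C_c^\infty([1,T)\times\mathbb R^n)$,
$$
\iint u\,L^*\psi=\iint|v|^p\psi+\varepsilon\int\big((u_0+u_1)\psi(1)-u_0\psi_t(1)\big),\qquad L^*=\partial_t^2-\partial_t-\Delta,
$$
and the analogous identity holds for $v$. The solution of Proposition 3.1 is a weak solution.

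Fix an integer $k\ge p/(p-1)$ and a function $0\le g\in C_c^\infty((1,2))$ with $\int g^k=1$. Put
$$
\phi(z)=\int_z^\infty g^k,\qquad \psi_R=\phi\Big(\frac{t+|x|^2}{R}\Big).
$$
Choose $R_0>1$ such that $1+|x|^2<R_0$ on the supports of the data. For $R=e^\lambda\in[R_0,T/2)$ define
$$
\alpha(\lambda)=R^{-\gamma}\Big(\varepsilon m_u+\iint|v|^p\psi_R\Big),\qquad \beta(\lambda)=\varepsilon m_v+\iint|u|^q\psi_R.
$$

**Lemma 4.1.** *Consider any weak solution on $[1,T)$, with $\varepsilon|m_u|\le1$. Let $e^{\lambda_1}\in[R_0,T/2)$ and $0<d\le1$.*

(a) *If $p<q$ and $\beta(\lambda_1)\ge d$, then $\log T\le\lambda_1+Cd^{1-pq}$.*

(b) *If $p=q$ and $(\alpha+\beta)(\lambda_1)\ge d$, then $\log T\le\lambda_1+Cd^{1-p}$.*

*Proof.* The weak formulation gives $R^\gamma\alpha=\iint uL^*\psi_R$ and $\beta=\iint vL^*\psi_R$. With $g$ evaluated at $(t+|x|^2)/R$, we have
$$
|L^*\psi_R|\lesssim R^{-1}g^{k-1},\qquad g^{(k-1)p}+g^{(k-1)q}\lesssim g^k\le R\,\partial_R\psi_R.
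$$
The support of $\psi_R$ has measure $O(R^{1+n/2})$. By Hölder's inequality and (1.4),
$$
|R^\gamma\alpha|^q\lesssim R^{q\gamma}\iint|u|^qR\,\partial_R\psi_R,\qquad |\beta|^p\lesssim R^{-\gamma}\iint|v|^pR\,\partial_R\psi_R.
$$
That is,
$$
\beta'\ge c|\alpha|^q,\qquad \alpha'+\gamma\alpha\ge c|\beta|^p. \tag{4.1}
$$
If $p=q$, then $(\alpha+\beta)'\gtrsim|\alpha+\beta|^p$, which gives (b).

Let $p<q$. The function $\beta$ is nondecreasing and $\alpha(\lambda_1)\ge-1$. So for $\lambda\ge\lambda_1$,
$$
\alpha(\lambda)\ge-e^{-\gamma(\lambda-\lambda_1)}+c\gamma^{-1}d^p\big(1-e^{-\gamma(\lambda-\lambda_1)}\big).
$$
Hence $\alpha\ge0$ for $\lambda\ge\lambda_2:=\lambda_1+C\log(2/d)$.

Suppose $\beta(\lambda_*)\ge y>0$ for some $\lambda_*\ge\lambda_2$, and let $0<h\le1$. By (4.1), $\alpha\gtrsim hy^p$ for $\lambda\ge\lambda_*+h$. Then $\beta\ge2y$ after a further time $Ch^{-q}y^{1-pq}$.

Take $h=1$ if $y\le1$, and $h=y^{-2/n}$ if $y>1$. By (1.2), the total time needed to pass from $y$ to $2y$ is $O(y^{1-pq})$ in the first case and $O(y^{-2/n})$ in the second. The sum of these times over $y=2^jd$, $j\ge0$, is $O(d^{1-pq})$. Since $\beta$ is finite for $\lambda<\log(T/2)$, (a) follows. ∎

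For the mild solution we can compare $\beta$ with $B$. We have $\psi_{2t}(s,x)=1$ when $s\le t$ and $|x|^2\le t$. By (2.1) and (3.1),
$$
\int_{|x|^2>t}|u(s)|^q\,dx\lesssim(s/t)^{1/2}s^{-1}X(\sigma)^q.
$$
Consequently,
$$
\beta(\tau+\log2)\ge B(\tau)-CZ(\tau)\qquad\text{if }R_0\le2t<T/2. \tag{4.2}
$$

## 5. The initial layer

**Lemma 5.1.** *Fix $N>0$ and put $\tau_0=N\log(1/\varepsilon)$. For small $\varepsilon$ we have $\log T>\tau_0$, $X+Y+|B|\lesssim\varepsilon$ on $[0,\tau_0]$, and $B(\tau_0)=\varepsilon m_v+o(\varepsilon)$. Moreover:*

(a) *If $\gamma>0$ or $m_u=0$, then $\mu=\iint|u^L|^q<\infty$ and $B(\tau_0)=\varepsilon m_v+(\mu+o(1))\varepsilon^q$.*

(b) *In the setting of Theorem 1(iii), $0<\mu'<\infty$ and $B(\tau_0)=(\mu'+o(1))\varepsilon^{pq}$.*

*Proof.* By (3.2),
$$
X+Y+|B|\le C\varepsilon+C\int_0^\tau(X^q+Y^p)\,d\sigma.
$$
The right side stays below $2C\varepsilon$ for $\tau\le c\varepsilon^{1-p}$, and $\tau_0=o(\varepsilon^{1-p})$. With Proposition 3.1, this gives the first two assertions. The third follows from $\dot B\lesssim\varepsilon^q$.

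Let $\Sigma=[1,e^{\tau_0}]\times\mathbb R^n$, so that $B(\tau_0)=\varepsilon m_v+\|u\|_{L^q(\Sigma)}^q$. By (2.1), (2.2) and (1.4), any function $f$ satisfies
$$
\|f\|_{L^q(\Sigma)}^q\lesssim\int_0^{\tau_0}\big(t^{-\gamma}\|f(t)\|_{r,t}\big)^q\,d\tau. \tag{5.1}
$$

(a) By (2.9), $t^{-\gamma}\|u^L(t)\|_{r,t}$ decays exponentially in $\tau$. So $\mu<\infty$ and $\|u^L\|^q_{L^q(\Sigma)}\to\mu$. By (2.6), (3.1) and (5.1),
$$
\|u-\varepsilon u^L\|_{L^q(\Sigma)}\lesssim\varepsilon^p\tau_0^2=o(\varepsilon).
$$

(b) Here $\|v^L(t)\|_{2p,t}\lesssim t^{-1/2}$ and $w=\mathcal D[|v^L|^p]$. Thus
$$
t^{-\gamma}\|w(t)\|_{r,t}\lesssim\int_0^\tau e^{-\gamma(\tau-\sigma)}e^{-p\sigma/2}\,d\sigma,
$$
which decays exponentially. Hence $\mu'<\infty$. Also $\mu'>0$, since $Lw\neq0$.

On $[0,\tau_0]$ we have $\|v-\varepsilon v^L\|_{2p,t}\lesssim\varepsilon^q\tau_0$. Since $u=\mathcal D[|v|^p]$, estimates (2.2), (2.6) and (5.1) give
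$$
\|u-\varepsilon^pw\|_{L^q(\Sigma)}\lesssim\varepsilon^{p+q-1}\tau_0^2=o(\varepsilon^p).\qquad∎
$$

## 6. The case $p<q$

Put
$$
\delta=\min\{\gamma,1/2\},\qquad \nu=\frac{\delta}{8\theta},\qquad \rho(\tau)=|B(\tau)|+\varepsilon^{1/\theta}e^{-\nu\tau}.
$$
Note that $\varepsilon e^{-\delta\tau/2}\le\rho^\theta$.

**Proposition 6.1 (mass equation).** *There is $\eta_0\in(0,1)$, independent of $\varepsilon$, with the following property. If $\tau_1<\log T$ and $\rho\le\eta_0$ on $[0,\tau_1]$, then on this interval*
$$
X\lesssim\rho^p,\qquad Y\lesssim\rho,\qquad Z+\dot B\lesssim\rho^\theta, \tag{6.1}
$$
$$
\big|\dot B-K|B|^\theta\big|\lesssim\rho^\theta\big(\rho^{\theta-1}+e^{-\delta\tau/2}\big). \tag{6.2}
$$

*Proof.* Initially $\bar X(0)=\varepsilon<\rho(0)$. Suppose that $\bar X\le\rho$ on some interval $[0,\tau']\subset[0,\tau_1]$. There $\dot B\lesssim\rho^q$, so $|\dot\rho|\le2\nu\rho$ if $\eta_0$ is small. Hence, for $\sigma\le\tau\le\tau'$ and $0\le k\le2\theta$,
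$$
\rho(\sigma)\le e^{2\nu(\tau-\sigma)}\rho(\tau),\qquad \int_0^\tau e^{-\delta(\tau-\sigma)}\rho(\sigma)^k\,d\sigma\le\frac2\delta\,\rho(\tau)^k. \tag{6.3}
$$
From (3.2) and (6.3) we get in turn $Z\lesssim\rho^q$, $Y\lesssim\rho$ and $\bar X\lesssim\rho^p$. For small $\eta_0$ this gives $\bar X\le\rho/2$. By continuity, all these bounds hold on $[0,\tau_1]$. Now $X^q\lesssim\rho^\theta$, and (6.1) follows.

To prove (6.2), fix $\tau$ and write $\rho=\rho(\tau)$, $B=B(\tau)$. For $\sigma\le\tau$, estimates (3.2), (6.1) and (6.3) give
$$
\|v(s)-BG(s)\|_{2p,s}\lesssim Z(\sigma)+|B-B(\sigma)|\lesssim e^{2\nu\theta(\tau-\sigma)}\rho^\theta.
$$
Since $2\nu(\theta+p-1)\le\delta/2$, (2.2) yields
$$
\big\||v(s)|^p-|B|^pG(s)^p\big\|_{2,s}\lesssim s^{\gamma-1}e^{\delta(\tau-\sigma)/2}\rho^{p+\theta-1}.
$$
With the number $B$ held fixed, decompose
$$
u(t)-|B|^pW(t)=\varepsilon u^L(t)+\mathcal D\big[|v|^p-|B|^pG^p\big](t)+|B|^p\big(\mathcal D[G^p]-W\big)(t).
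$$
By (2.9), (2.6) and (2.10),
$$
t^{-\gamma}\big\|u(t)-|B|^pW(t)\big\|_{r,t}\lesssim\varepsilon e^{-\gamma\tau}+\rho^{p+\theta-1}+\rho^pe^{-\gamma\tau}\lesssim\rho^p\big(\rho^{\theta-1}+e^{-\delta\tau/2}\big).
$$
Both $u(t)$ and $|B|^pW(t)$ have $\|\cdot\|_{r,t}$ norm $O(t^\gamma\rho^p)$. Also
$$
\dot B-K|B|^\theta=t\int\big(|u(t)|^q-(|B|^pW(t))^q\big)\,dx.
$$
So (2.1), (2.2) and (1.4) give (6.2). ∎

**Proof of Theorem 1.** Apply Lemma 5.1 with $N=\theta/\nu$, and write $B_0=B(\tau_0)$. In all four cases $\varepsilon^\theta\lesssim|B_0|\lesssim\varepsilon$; in case (ii) this uses $\mu>0$. Moreover $\rho\lesssim\varepsilon^{1/\theta}$ on $[0,\tau_0]$, and
$$
\varepsilon^{1/\theta}e^{-\nu\tau_0}=\varepsilon^{\theta+1/\theta}=o(|B_0|). \tag{6.4}
$$

*Cases (i)–(iii).* Here $B_0>0$. Since $B$ is nondecreasing, (6.4) gives $\rho\le2B$ for $\tau\ge\tau_0$.

Fix a small $\eta\in(0,\eta_0/2]$, independent of $\varepsilon$. For small $\varepsilon$, as long as $\tau\ge\tau_0$ and $B\le\eta$, Proposition 6.1 gives
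$$
|B^{-\theta}\dot B-K|\le C\big(B^{\theta-1}+e^{-\delta\tau/2}\big)\le K/2. \tag{6.5}
$$
In this range $\dot B\ge KB_0^\theta/2$, and $X,Y$ are bounded. By Proposition 3.1, there is therefore $\tau_1<\log T$ with $B(\tau_1)=\eta$.

By (6.5),
$$
\int_{\tau_0}^{\tau_1}B^{\theta-1}d\tau\le\frac2K\int_{\tau_0}^{\tau_1}\frac{\dot B}{B}\,d\tau\lesssim\log(1/\varepsilon).
$$
Integrating (6.5) over $[\tau_0,\tau_1]$ now gives
$$
\tau_1=\frac{B_0^{1-\theta}}{(\theta-1)K}+O(\log(1/\varepsilon)).
$$

We claim that $\log T\le\tau_1+C$. This is clear if $T\le4e^{\tau_1}$. Otherwise (4.2) and (6.1) give
$$
\beta(\tau_1+\log2)\ge\eta-C\eta^\theta\ge\eta/2,
$$
provided $\eta$ was chosen small enough. Lemma 4.1(a) then proves the claim. Thus
$$
\log T=\frac{B_0^{1-\theta}}{(\theta-1)K}+O(\log(1/\varepsilon)). \tag{6.6}
$$
Inserting the values of $B_0$ from Lemma 5.1 proves (ii) and (iii). In case (i),
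$$
B_0^{1-\theta}=(\varepsilon m_v)^{1-\theta}-(\theta-1)(\mu+o(1))\,m_v^{-\theta}\varepsilon^{q-\theta}.
$$
Since $\log(1/\varepsilon)=o(\varepsilon^{q-\theta})$, this proves (i).

*Case (iv).* Here $B_0<0$. Let $I\subset[\tau_0,\log T)$ be the maximal interval starting at $\tau_0$ on which $B<-\varepsilon^{1/\theta}e^{-\nu\tau}$. It is nonempty by (6.4).

On $I$ we have $\rho\le2|B|\le2|B_0|$. By (6.1), $\dot B\le\nu|B|$ there for small $\varepsilon$. So $e^{\nu\tau}|B|$ is nondecreasing on $I$, which forces $I=[\tau_0,\log T)$. Hence $X,Y$ stay bounded and $T=\infty$.

By (6.2), $\dot B\ge K|B|^\theta/2$ on $I$, so $B\to0$. Using (6.2) again, $|B|^{-\theta}\dot B\to K$, and therefore $|B|^{1-\theta}\sim(\theta-1)K\tau$. Finally,
$$
\|v(t)-BG(t)\|_{L^1}\lesssim Z\lesssim|B|^\theta.
$$
This proves (iv). The time translation is harmless because $\|G(t+1)-G(t)\|_{L^1}\to0$. ∎

## 7. The case $p=q$

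**Proof of Theorem 2.** We begin with the equation (1.5). If $y_1^0=y_2^0$, it reduces to $y_1'=\kappa|y_1|^p$, which blows up exactly when $y_1^0>0$.

If $y_1^0\ne y_2^0$, the conserved quantity $|y_1|^py_1-|y_2|^py_2$ is nonzero. Then $|y|$ is bounded below, so $(y_1+y_2)'\ge c>0$ and the sum eventually becomes positive. It then blows up, because $(y_1+y_2)'\gtrsim|y_1+y_2|^p$. Since both components are nondecreasing, $y_1+y_2\to\infty$ at any finite blow-up time.

Now $\gamma=0$ and $r=2p$, so Sections 3–5 are symmetric in $u$ and $v$. Put
$$
A(\tau)=\varepsilon m_u+\int_1^t\!\!\int|v|^p,\qquad M=(A,B),
$$
$$
E(\tau)=\varepsilon e^{-\tau/2}+\int_0^\tau e^{-(\tau-\sigma)/2}(X^p+Y^p)\,d\sigma.
$$
By (3.2) and its symmetric version,
$$
\|u-AG\|_{2p,t}+\|v-BG\|_{2p,t}\lesssim E.
$$
Since $t\int G(t)^p=\kappa$, estimates (2.1) and (2.2) give
$$
\dot E\le-\tfrac12E+C(|M|+E)^p,\qquad |\dot M-F(M)|\le C(|M|+E)^{p-1}E. \tag{7.1}
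$$

In case (i) let $\varepsilon_*=\varepsilon$ and $y^0=(m_u,m_v)$. In case (ii) let $\varepsilon_*=\varepsilon^p$ and $y^0=(\iint|v^L|^p,\iint|u^L|^p)$. Lemma 5.1 with $N=2p$ gives, in both cases,
$$
M(\tau_0)=\varepsilon_*(y^0+o(1)),\qquad E(\tau_0)\lesssim\varepsilon^p\le\varepsilon_*.
$$

*Lower bound.* Let $y$ solve (1.5). Fix $0<z_1<S(y^0)$ and put $\Lambda=1+\max_{[0,z_1]}|y|$. Consider times $\tau\ge\tau_0$ up to which $|M|\le\Lambda\varepsilon_*$. For small $\varepsilon$, the first inequality in (7.1) keeps $E\lesssim\varepsilon_*$ there, and then gives
$$
E\le C\varepsilon_*e^{-(\tau-\tau_0)/2}+C_\Lambda\varepsilon_*^p. \tag{7.2}
$$
So the function $y_\varepsilon(z)=\varepsilon_*^{-1}M(\tau_0+\varepsilon_*^{1-p}z)$ satisfies
$$
|y_\varepsilon'-F(y_\varepsilon)|\le C_\Lambda\big(\exp(-\varepsilon_*^{1-p}z/2)+\varepsilon_*^{p-1}\big).
$$
The integral of the right side over $[0,z_1]$ tends to $0$, and $F$ is locally Lipschitz. By Gronwall's inequality, $y_\varepsilon-y=o(1)$ uniformly, as long as $z\le z_1$ and $|y_\varepsilon|\le\Lambda$.

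By continuity and Proposition 3.1, the solution therefore exists beyond $\tau_1=\tau_0+\varepsilon_*^{1-p}z_1$, and $y_\varepsilon(z_1)\to y(z_1)$. Since $z_1$ was arbitrary,
$$
\liminf\varepsilon_*^{p-1}\log T\ge S(y^0).
$$

*Upper bound.* Suppose $S(y^0)<\infty$. Take $z_1$ so close to $S(y^0)$ that $H=y_1(z_1)+y_2(z_1)>0$. By (7.2), $E(\tau_1)=o(\varepsilon_*)$. Unless $T\le4e^{\tau_1}$, estimate (4.2) and its symmetric version give
$$
(\alpha+\beta)(\tau_1+\log2)\ge H\varepsilon_*/2
$$
for small $\varepsilon$. By Lemma 4.1(b),
$$
\limsup\varepsilon_*^{p-1}\log T\le z_1+CH^{1-p},
$$
with $C$ independent of $z_1$. Letting $z_1\uparrow S(y^0)$, so that $H\to\infty$, completes the proof. ∎

## 8. Weak solutions and the heat system

**Proof of Theorem 3.** The lower bounds follow from Theorems 1 and 2, because the mild solution is a weak solution.

For the upper bounds we may assume $T>2R_0$. Apply Lemma 4.1 with $\lambda_1=\log R_0$, taking $d=\varepsilon m_v$ if $p<q$ and $d=\varepsilon(m_u+m_v)$ if $p=q$. ∎

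**Proof of Theorem 4.** Take $D(h)=e^{h\Delta}$, and replace each of the local exponents $2$, $2p$, $r$, $r/q$ by $\infty$. Estimates (2.1)–(2.4) remain valid, and (2.7) is trivial.

For $t-s\ge1$, (2.6) follows from (2.3) and (2.4). For $t-s\le1$, it follows from $P_s(x-y)\le(1+|y|)^{n+2}P_s(x)$. The proofs of (2.8) and (2.10) are unchanged, and (2.9) is (2.8) with $s=1$.

The contraction and Neumann series arguments of Proposition 3.1 apply in the space of continuous functions vanishing at infinity. They give the same weighted bounds and continuation criterion; the $H^1$ statement is not needed. In Section 4, $L^*=-\partial_t-\Delta$ obeys the same bound on $\psi_R$, and the term containing $\psi_t(1)$ is absent from the weak formulation.

The remaining arguments use only these facts. ∎
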